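\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{The probe and enclosure methods for rough obstacles\\ in an absorbing medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-sided estimates behind the probe and enclosure methods for an impenetrable obstacle. The governing equation is the stationary Schr\"odinger equation with a bounded complex potential. There are two groups of results.

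(i) Ikehata proved these estimates for a $C^{1,1}$ obstacle with a Lipschitz impedance in a non-absorbing medium. We prove a bilinear version for all bounded complex potentials and impedances, whenever the exterior of the obstacle is a Sobolev extension domain. This geometric condition is also necessary. As a consequence we solve Ikehata's open problem on impenetrable obstacles in an absorbing medium.

(ii) For complex geometrical optics solutions we prove two-sided estimates for an \emph{arbitrary compact} sound-hard obstacle, provided the direct problem is well posed and satisfies a G\aa rding inequality. Both conditions are automatic in a uniformly absorbing medium. The enclosure method then gives the convex hull of the non-removable part of the obstacle. An example for the Helmholtz equation shows that well-posedness alone is not enough.

\medskip\noindent AMS: 35R30
\end{abstract}

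\section{Introduction}

The probe method \cite{IP} and the enclosure method \cite{IE}, both due to Ikehata, locate an unknown obstacle from data measured on the surface of a body. They work because a pairing of the data is comparable with the energy of the incident field on the obstacle. We ask for which obstacles and which media such a comparison holds.

Let $v$ solve $\Delta v+V_0v=0$ in a body $\Omega\subset\R^3$. Let $u$ solve the same equation outside an obstacle $D$, with $\partial_\nu u+\lambda u=0$ on $\partial D$ and $u=v$ on $\partial\Omega$. Theorem 1.1 of Ikehata \cite{IR} states that
\begin{equation}\label{old}
C_1\|\nabla v\|_{L^2(D)}^2-C_2\|v\|_{L^2(D)}^2
\le \Re\langle\partial_\nu v-\partial_\nu u,\overline v\rangle_{\partial\Omega}
\le C_3\|v\|_{H^1(D)}^2 ,
\end{equation}
provided the direct problem is well posed, $\partial D\in C^{1,1}$, $\lambda\in C^{0,1}(\partial D)$, and $V_0$ is real outside $D$. Earlier, Sini and Yoshida \cite{SY} had proved \eqref{old} by potential theory for Lipschitz $D$ when $V_0=k^2$ and $\lambda=0$. The recent work \cite{IB} on Side B of the probe method uses \eqref{old} and inherits the regularity assumptions of \cite{IR}. Open Problem 1 of \cite{IR} asks for the enclosure method when $V_0$ is complex.

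For less regular defects, the results known to us concern other situations. The enclosure method for penetrable conductivity inclusions needs no boundary regularity \cite{BHKS}. Cracks have been treated by the enclosure method for the Laplace equation \cite{IC}, and by monotonicity tests under smoothness or Lipschitz assumptions \cite{DFS,GV}.

We first determine the obstacles for which \eqref{old} holds, and find its correct form for complex $V_0$. We then show that the enclosure method remains valid far beyond this class of obstacles.

\subsection{Formulation}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and let $V_0\in L^\infty(\Omega)$ be complex valued. The obstacle is a compact set
\[
K=\overline D\cup K_0\subset\Omega,\qquad \overline D\cap K_0=\emptyset ,
\]
such that $E=\Omega\setminus K$ is connected. Here $D$ is an open set with Lipschitz boundary, carrying a complex impedance $\lambda\in L^\infty(\partial D)$, and $K_0$ is an arbitrary compact set, which is sound-hard. Either part may be empty.

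We write $\|f\|_G$ for the $L^2$-norm over $G$, and put $\|f\|_{1,K}^2=\|f\|_K^2+\|\nabla f\|_K^2$. Let $H=\{\phi\in H^1(E):\phi|_{\partial\Omega}=0\}$ with the $H^1(E)$-norm, and let $H^*$ be the space of bounded linear functionals on $H$. Define the symmetric bilinear forms
\[
a_G(f,g)=\int_G(\nabla f\cdot\nabla g-V_0fg)\,dx,\qquad b(f,g)=\int_{\partial D}\lambda fg\,dS,\qquad a=a_E-b .
\]
Let $X\subset H^1(\Omega)$ be the space of weak solutions of $\Delta v+V_0v=0$ in $\Omega$. The next two assumptions are those of \cite{IR}.

\medskip\noindent{\bf Assumption 1.} For each $F\in L^2(E)$ there is exactly one $p\in H$ with $a(p,\phi)=\int_EF\phi\,dx$ for all $\phi\in H$.

\medskip\noindent{\bf Assumption 2.} $\Im V_0=0$ almost everywhere in $E$.

\medskip
\emph{Assumption 1 is in force in Theorems \ref{T1}--\ref{T3}. Assumption 2 is used only where it is mentioned.}

Under Assumption 1 the operator $A:H\to H^*$, $Ap=a(p,\cdot)$, is an isomorphism. Indeed, $A+\mu$ is invertible for large $\mu$ by the Lax--Milgram theorem, and $Ap=\ell$ is solved by $p=p_0+p_1$, where $(A+\mu)p_0=\ell$ and $Ap_1=\mu p_0$.

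For $f\in H^1(\Omega)$ put $w[f]=-A^{-1}a(f,\cdot)$. For $v\in X$ the total field is $u=v+w[v]$. The measured quantity is
\[
Q(v,v')=\langle\partial_\nu v-\partial_\nu u,v'\rangle_{\partial\Omega}=a_\Omega(v,v')-a(u,v'),\qquad v'\in H^1(\Omega),
\]
which depends on $v'$ only through its trace on $\partial\Omega$. We start from the following formula; compare (6.1) in \cite{IR}.

\begin{proposition}
With $w=w[v]$ and $w'=w[v']$,
\begin{equation}\label{rep}
Q(v,v')=a_K(v,v')+b(v,v')-a(w,v')=a_K(v,v')+b(v,v')+a(w,w').
\end{equation}
\end{proposition}
\begin{proof}
Use $a_\Omega=a_K+b+a$ and $a(v',w)=-a(w',w)$.
\end{proof}

\subsection{Estimates for arbitrary solutions}

We say that $K$ has the \emph{extension property} if each $\phi\in H$ is the restriction of a function in $H^1_0(\Omega)$. Equivalently, $E$ is an $H^1$-extension domain. This holds for Lipschitz obstacles, and more generally when $E$ is an $(\epsilon,\delta)$-domain \cite{J}, so the boundary may be fractal.

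\begin{theorem}\label{T1}
Let $K$ have the extension property, and let $\epsilon>0$. There are constants $C$ and $C_\epsilon$ such that, for all $v,v'\in X$,
\begin{align}
|Q(v,v')|&\le C\|v\|_{1,K}\|v'\|_{1,K},\label{up}\\
\Re Q(v,v')&\ge(1-\epsilon)\|\nabla v\|_K^2-C_\epsilon\big(\|v\|_K^2+\|v'-\overline v\|_{1,K}^2\big).\label{low}
\end{align}
Under Assumption 2 these estimates also hold with $v'=\overline v$. Then \eqref{old}, with $K$ in place of $D$, holds for every $C_1<1$.
\end{theorem}

This contains the estimates of \cite{IR} and \cite{SY}. The next theorem shows that the geometric hypothesis is sharp, and that the second solution $v'$ is needed.

\begin{theorem}\label{T2}
{\rm(i)} Suppose that $0$ is not a Dirichlet eigenvalue of $\Delta+V_0$ in $\Omega$. Then \eqref{up} holds if and only if $K$ has the extension property. If $V_0$ and $\lambda$ are real, the same is true of \eqref{old}, with $K$ in place of $D$.

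{\rm(ii)} Let $D$ and $G$ be open balls with disjoint closures in a ball $\Omega$. Let $K=\overline D$, $\lambda=0$ and $V_0=i1_G$. Then Assumption 1 holds, but both inequalities in \eqref{old} fail for every choice of the constants.
\end{theorem}

\subsection{An arbitrary compact obstacle}

Let $\omega,\vartheta$ be orthonormal vectors, and let $z=\tau(\omega\pm i\vartheta)$. For large $\tau$ we use solutions in $X$ of the form
\begin{equation}\label{cgo}
v(x,z)=e^{x\cdot z}(1+\Psi(x,z)),\qquad \lim_{\tau\to\infty}\|\Psi(\cdot,z)\|_{L^\infty(\Omega)}=0 .
\end{equation}
They exist for every complex $V_0\in L^\infty(\Omega)$. Indeed, the solutions of Sylvester and Uhlmann \cite{SU} satisfy \eqref{cgo} by an estimate of Ramm \cite{R}; see \cite[Subsection 1.2]{IR}. No other property of them will be used.

The indicator function proposed in \cite{IR} is
\[
I_{\omega,\vartheta}(\tau)=Q\big(v(\cdot,z),v(\cdot,\overline z)\big),\qquad z=\tau(\omega+i\vartheta).
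\]
One direction $\vartheta$ cannot detect every obstacle. For example, if $V_0=0$, $\Psi=0$ and $K$ is a disc parallel to $\omega$ and $\vartheta$, then $u=v$. We therefore fix an orthonormal basis $\omega,\vartheta_1,\vartheta_2$ and use
\[
I_\omega(\tau)=I_{\omega,\vartheta_1}(\tau)+I_{\omega,\vartheta_2}(\tau).
\]

The energy of the incident field must now include a flux term. Put $z_j=\tau(\omega+i\vartheta_j)$, $e_j=e^{x\cdot z_j}$ and
\[
\ell_j(\phi)=\int_E\nabla e_j\cdot\nabla\phi\,dx,\qquad
M(\tau)=\sum_{j=1}^2\big(\|\nabla e_j\|_K^2+\|\ell_j\|_{H^*}^2\big).
\]
The function $M$ does not depend on $V_0$ or $\lambda$.

Call $x\in K$ \emph{removable} if some ball $B\subset\Omega$ centred at $x$ satisfies $|K\cap B|=0$ and $H^1(B\setminus K)=H^1(B)$. The other points of $K$ form a compact set $K_*$. We have $|K\setminus K_*|=0$ and $H^1(E)=H^1(\Omega\setminus K_*)$, so $K$ and $K_*$ produce the same data. If $K$ is the closure of an open set, or of a relatively open piece of a Lipschitz surface, then $K_*=K$. Write $h_{K_*}(\omega)=\max_{x\in K_*}x\cdot\omega$.

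In place of regularity of $K$ we assume the inequality that is normally used to prove the Fredholm property of the direct problem.

\medskip\noindent{\bf Assumption G.} There are $\theta\in(-\pi/2,\pi/2)$, $c>0$ and a compact operator $J$ from $H$ to a Hilbert space such that
\[
\Re\big(e^{i\theta}a(\phi,\overline\phi)\big)\ge c\|\phi\|_H^2-\|J\phi\|^2,\qquad\phi\in H .
\]

This holds with $\theta=0$, for all $V_0$ and $\lambda$, if the embedding $H\subset L^2(E)$ is compact. It also holds, for every $K$, if $\Im V_0\ge c_0>0$ in a neighbourhood $N$ of $K$. In that case take $\theta$ close to $\pi/2$, and note that the restrictions from $H$ to $L^2(\Omega\setminus N)$ and to $L^2(\partial D)$ are compact.

\begin{theorem}\label{T3}
Let $K_*\ne\emptyset$ and let Assumption G hold. There are $C_1,C_2>0$ such that, for all large $\tau$,
\begin{equation}\label{main}
C_1M(\tau)\le\Re\big(e^{-i\theta}I_\omega(\tau)\big)\le|I_\omega(\tau)|\le C_2M(\tau).
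\end{equation}
Moreover,
\begin{equation}\label{line}
\lim_{\tau\to\infty}\frac1{2\tau}\log|I_\omega(\tau)|=h_{K_*}(\omega).
\end{equation}
If the embedding $H\subset L^2(E)$ is compact, then $I_\omega(\tau)/M(\tau)\to1$.
\end{theorem}

In the compact case, therefore, the leading term of the indicator function is independent of both the medium and the impedance.

Suppose that $\Im V_0\ge c_0>0$ in $\Omega$ and $\Im\lambda\ge0$. Then $e^{i\theta}a$ is coercive for $\theta$ close to $\pi/2$, so Assumptions 1 and G both hold. This gives the following.

\begin{corollary}
If $\Im V_0\ge c_0>0$ in $\Omega$ and $\Im\lambda\ge0$, then \eqref{main} and \eqref{line} hold for every obstacle with $K_*\neq\emptyset$ and every direction $\omega$.
\end{corollary}

One would like to have Theorem \ref{T3} under Assumption 1 alone. This is impossible, even for the Helmholtz equation. For $V_0=k^2$ we take in \eqref{cgo} the solutions $\exp\big(x\cdot(\tau\omega\pm i\sqrt{\tau^2+k^2}\,\vartheta)\big)$. For a sound-hard obstacle, $I_\omega$ is then real and continuous.

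\begin{theorem}\label{T4}
There are a sound-hard compact set $K$ in the unit ball, with connected complement and $K_*\ne\emptyset$, a number $k>0$ and a direction $\omega$ with the following properties. Assumption 1 holds for $V_0=k^2$, and $I_\omega(\tau)$ takes both signs for arbitrarily large $\tau$. In particular, $I_\omega$ has arbitrarily large zeros, and \eqref{main} and \eqref{line} fail.
\end{theorem}

The rest of the paper is arranged as follows. Section 2 proves Theorems \ref{T1} and \ref{T2}. Section 3 proves Theorem \ref{T3}. Its main step is Lemma \ref{local}, which replaces the trace and extension theorems that are unavailable for a general compact set. Section 4 constructs the example of Theorem \ref{T4}. Section 5 gives applications of Theorem \ref{T1}, including the answer to Open Problem 1 of \cite{IR}. Section 6 lists what remains open.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

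\subsection{Two lemmas}

Suppose first that $K$ has the extension property. Let $P:H\to H^1_0(\Omega)$ be the extension of least norm. It is linear, bounded by the open mapping theorem, and commutes with complex conjugation. In particular $H\subset L^2(E)$ is compact.

An $H^1$-extension domain satisfies $|E\cap B(x,r)|\ge cr^3$ for $x\in\overline E$ and $r\le1$; see \cite{HKT}. By the Lebesgue density theorem, $|\partial K|=0$.

For $f\in H^1(\Omega)$ define $p[f]\in H$ by
\[
\int_E(\nabla p[f]\cdot\nabla\phi+p[f]\phi)\,dx=\int_K\nabla f\cdot\nabla P\phi\,dx,\qquad\phi\in H,
\]
and put
\[
\mathcal N(f)=\|f\|_K+\|f\|_{\partial D}+\|p[f]\|_E+\|p[f]\|_{\partial D}.
\]
Then $p[\overline f]=\overline{p[f]}$ and $\|p[f]\|_H+\mathcal N(f)\le C\|f\|_{1,K}$.

The first lemma is an inequality of Ehrling type. It takes the place of the fractional Sobolev estimate in \cite{SY} and of the $H^2$ duality argument in \cite{IR}.

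\begin{lemma}\label{ehr}
If $K$ has the extension property, then for every $\epsilon>0$
\[
\mathcal N(f)\le\epsilon\|\nabla f\|_K+C_\epsilon\|f\|_K,\qquad f\in H^1(\Omega).
\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence with $\|f_n\|_{1,K}=1$, $\|f_n\|_K\to0$ and $\liminf\mathcal N(f_n)>0$. Then $f_n\rightharpoonup0$ in $H^1(\operatorname{int}K)$. Since $|\partial K|=0$, we get $\nabla f_n\rightharpoonup0$ in $L^2(K)$, and so $p[f_n]\rightharpoonup0$ in $H$. The embedding $H\subset L^2(E)$ and the traces on $\partial D$ from both sides are compact. Hence $\mathcal N(f_n)\to0$, a contradiction.
\end{proof}

In the second lemma $K$ is arbitrary.

\begin{lemma}\label{dual}
Suppose that $0$ is not a Dirichlet eigenvalue of $\Delta+V_0$ in $\Omega$. Let $\phi\in H$ satisfy $|a(v,\phi)|\le N\|v\|_{1,K}$ for all $v\in X$. Then $\phi$ has an extension $\Phi\in H_0^1(\Omega)$ with
\[
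\|\Phi\|_{H^1(\Omega)}\le C\big(N+\|a(\cdot,\phi)\|_{H^{-1}(\Omega)}\big).
\]
\end{lemma}
\begin{proof}
By the Hahn--Banach theorem there is $(g_0,g)\in L^2(K)^4$, of norm at most $N$, such that the functional
\[
\Lambda(\psi)=a(\psi,\phi)+\int_K(g_0\psi+g\cdot\nabla\psi)\,dx,\qquad\psi\in H^1(\Omega),
\]
vanishes on $X$. Let $\Phi\in H^1_0(\Omega)$ solve $a_\Omega(\cdot,\Phi)=\Lambda$ on $H^1_0(\Omega)$. It satisfies the stated bound. Both sides of this equation vanish on $X$, and $H^1(\Omega)=X\oplus H^1_0(\Omega)$. So the equation holds on all of $H^1(\Omega)$.

Testing with functions that vanish near $K$, we see that $\Phi-\phi$ solves the Schr\"odinger equation in $E$ with zero Cauchy data on $\partial\Omega$. Since $E$ is connected, unique continuation gives $\Phi=\phi$ in $E$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

For $v\in X$ and $\phi\in H$ we have $a_\Omega(v,P\phi)=0$. Hence
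\begin{equation}\label{weq}
a(w[v],\phi)=-a(v,\phi)=a_K(v,P\phi)+b(v,\phi).
\end{equation}
With $p=p[v]$ it follows that
\[
a(w[v]-p,\phi)=\int_E(1+V_0)p\phi\,dx+b(p+v,\phi)-\int_KV_0v\,P\phi\,dx .
\]
Thus $\|w[v]-p[v]\|_H\le C\mathcal N(v)$.

The same bound holds for $v'\in X$. Under Assumption 2 it also holds for $v'=\overline v$, since $\overline v$ solves the equation with the potential $\overline{V_0}$, which differs from $V_0$ only on $K$. Inserting these bounds in \eqref{rep} gives
\[
Q(v,v')=\int_K\nabla v\cdot\nabla v'\,dx+\int_E\nabla p[v]\cdot\nabla p[v']\,dx
+O\big(\mathcal N(v)\|v'\|_{1,K}+\|v\|_{1,K}\mathcal N(v')\big).
\]
This proves \eqref{up}.

Next write $v'=\overline v+(v'-\overline v)$ on the right-hand side and drop the term $\|\nabla p[v]\|_E^2\ge0$. We obtain
\[
\Re Q(v,v')\ge\|\nabla v\|_K^2-C\|v\|_{1,K}\big(\mathcal N(v)+\|v'-\overline v\|_{1,K}\big).
\]
Lemma \ref{ehr} and Young's inequality give \eqref{low}. \hfill$\Box$

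\subsection{Proof of Theorem \ref{T2}}

(i) Sufficiency is Theorem \ref{T1}. Conversely, assume \eqref{up}. Fix $v\in X$ and let $w=w[v]$. By \eqref{rep},
\[
|a(v',w)|\le C\|v\|_{1,K}\|v'\|_{1,K},\qquad v'\in X .
\]
For $\psi\in H^1_0(\Omega)$ we have $a(\psi,w)=a_K(v,\psi)+b(v,\psi)$, so $\|a(\cdot,w)\|_{H^{-1}(\Omega)}\le C\|v\|_{1,K}$. Lemma \ref{dual} gives $\|w[v]\|_H\le C\|v\|_{1,K}$.

Now let $\phi\in H$ be arbitrary. For all $v\in X$,
\[
|a(v,\phi)|=|a(w[v],\phi)|\le C\|\phi\|_H\|v\|_{1,K}.
\]
A second application of Lemma \ref{dual} shows that $\phi$ has an extension.

If $V_0$ and $\lambda$ are real, then $Q(v,\overline{v'})$ is a Hermitian form on $X$. So \eqref{old} implies \eqref{up} by polarization.

\medskip
(ii) Since $\Re V_0=0$, the Lax--Milgram theorem gives Assumption 1 and the well-posedness of the Dirichlet problem in $\Omega$. For $v\in X$ let $Sv\in H^1_0(\Omega)$ solve $(\Delta+V_0)Sv=-2i1_G\overline v$. Then $\tilde v=\overline v+Sv$ belongs to $X$, and $Q(v,\overline v)=Q(v,\tilde v)$.

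Fix $g\in X$ with $\|g\|_G>0$, and put $y=Sg$. This function is harmonic in $\Omega\setminus\overline G$. It is not constant on $D$. Otherwise it would vanish on $\Omega\setminus\overline G$, and we would get $0=a_\Omega(g,y)=2i\|g\|_G^2$.

We use the Runge property \cite{L}: if $O$ is a Lipschitz open set with $\overline O\subset\Omega$ and $\Omega\setminus\overline O$ connected, then every solution near $\overline O$ is a limit in $H^1(O)$ of elements of $X$. Given $t\in\R$, choose $v_n\in X$ with $v_n\to\overline y$ in $H^1(D)$ and $v_n\to tg$ in $H^1(G)$. Then $\tilde v_n\to(1+t)y$ in $H^1(D)$.

Define $q\in H$ by $a(q,\phi)=\int_D\nabla y\cdot\nabla P\phi\,dx$. By \eqref{weq}, $w[\tilde v_n]\to(1+t)q$ in $H$, and
\[
a(w[v_n],q)\to\int_D\nabla\overline y\cdot\nabla Pq\,dx=\overline{a(q,\overline q)} .
\]
Therefore \eqref{rep} yields
\[
\Re Q(v_n,\overline{v_n})\to(1+t)\big(\|\nabla y\|_D^2+\|\nabla q\|_E^2\big).
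\]
The limit can be any real number, while $\lim\|v_n\|_{H^1(D)}$ does not depend on $t$. So both inequalities in \eqref{old} fail. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}

For a vector field $F$ write
\[
\ell_F(\phi)=\int_E\dv(\phi F)\,dx=\int_E(F\cdot\nabla\phi+\phi\dv F)\,dx .
\]
This is the weak form of the flux of $\phi F$ into the obstacle. We have $\ell_j=\ell_{\nabla e_j}$, and $a_E(v,\cdot)=\ell_{\nabla v}$ for $v\in X$. Our aim is to control every such flux by the two fluxes $\ell_1$ and $\ell_2$.

\subsection{Two lemmas}

The first lemma is local. Its constant is independent of the closed set $K$, which is essential when we rescale. The proof combines Maz'ya's truncation method \cite{M} with Bogovski\u\i's solution of the divergence equation.

\begin{lemma}\label{local}
Let $B=B(0,2)$, let $K\subset\R^3$ be closed, and put $O=B\setminus K$. Let $0\le\gamma\in L^2(B)$ satisfy $\gamma\ge1$ on $K\cap B$, and suppose that
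\begin{equation}\label{star}
\Big|\int_O\nabla\psi\,dx\Big|\le\int_O\gamma\,(|\nabla\psi|+|\psi|)\,dx
\end{equation}
for all real $\psi\in H^1(O)$ that vanish near $\partial B$. Then, for all $\phi\in H^1(O)$ and all $F\in W^{1,6}_0(B)^3$ with bounded divergence,
\[
\Big|\int_O\dv(\phi F)\,dx\Big|\le C\|\gamma\|_B\big(\|F\|_{W^{1,6}}\|\nabla\phi\|_O+\|\dv F\|_{L^\infty}\|\phi\|_O\big),
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
We may take $\phi$ and $F$ real. Let $m>\|\gamma\|_B^2$ and $N>\|\nabla\phi\|_O$. It suffices to prove the estimate with $\sqrt m$ and $N$ in place of these two norms. If $m>|B|/2$, it follows from the Schwarz inequality. So assume $m\le|B|/2$. Then $|K\cap B|\le m$ and $|O|\ge|B|/2$.

Let $\psi\in H^1(O)$ be real and bounded, and let $f\in W^{1,4}_0(B)^3$ be real. Applying \eqref{star} to the components of $\psi f$, first for smooth $f$ and then by density, we get
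\begin{equation}\label{star2}
\Big|\int_O\dv(\psi f)\,dx\Big|\le C\int_O\gamma\big(|f||\nabla\psi|+(|\nabla f|+|f|)|\psi|\big)\,dx .
\end{equation}

\emph{Step 1: a Sobolev inequality outside a small set.} Let $c$ be a median of $\phi$ on $O$. We claim that
\begin{equation}\label{weak}
|\{x\in O:|\phi-c|\ge t\}|\le C\max(m,N^4t^{-4}),\qquad t>0 .
\end{equation}
Let $Z=\{\phi\ge c+t\}$ and $Z'=\{\phi\le c\}$. Then $|Z|\le|O|/2\le|Z'|$. The function $\psi=\min(1,(\phi-c)_+/t)$ equals $1$ on $Z$ and $0$ on $Z'$.

Bogovski\u\i's operator on the ball \cite[Section III.3]{Ga} is a linear right inverse of the divergence. It is bounded from the functions of mean zero in $L^q(B)$ to $W^{1,q}_0(B)^3$ for every $1<q<\infty$. It gives a field $f$ with
\[
\dv f=1_Z-\frac{|Z|}{|Z'|}1_{Z'},\qquad\|f\|_{W^{1,q}}\le C_q|Z|^{1/q}.
\]
Taking $q=4$ and $q=4/3$ and using Sobolev's embedding, we have $\|f\|_{L^\infty}\le C|Z|^{1/4}$ and $\|f\|_B\le C|Z|^{3/4}$. By \eqref{star2},
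\[
|Z|=\int_O\dv(\psi f)\,dx-\int_Of\cdot\nabla\psi\,dx
\le C'\sqrt{m|Z|}+C'\big(\sqrt m\,|Z|^{1/4}+|Z|^{3/4}\big)\frac Nt .
\]
If $|Z|\ge4C'^2m$, this gives $|Z|\le C|Z|^{3/4}N/t$, that is, $|Z|\le CN^4t^{-4}$. The same argument applies to $-\phi$, and \eqref{weak} follows.

\emph{Step 2: truncation.} Put $t_0=Nm^{-1/4}$. Write $\phi=c+\phi_1+\phi_2$, where $\phi_1$ is $\phi-c$ truncated at the levels $\pm t_0$. By \eqref{weak},
\[
\|\phi_1\|_{L^3(O)}^3\le3\int_0^{t_0}t^2\min(|B|,CN^4t^{-4})\,dt\le CN^3 .
\]
So \eqref{star2} and H\"older's inequality give
\[
\Big|\int_O\dv(\phi_1F)\,dx\Big|\le C\sqrt m\,\|F\|_{W^{1,6}}N .
\]

By \eqref{weak} again, $\phi_2$ and $\nabla\phi_2$ vanish outside a set of measure at most $Cm$. Since $c$ is a median, $|c|\le C\|\phi\|_O$, and so $\|\phi_2\|_O\le C\|\phi\|_O$. The Schwarz inequality gives
\[
\Big|\int_O\dv(\phi_2F)\,dx\Big|\le C\sqrt m\big(\|F\|_{L^\infty}N+\|\dv F\|_{L^\infty}\|\phi\|_O\big).
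\]
Finally,
\[
\Big|c\int_O\dv F\,dx\Big|=\Big|c\int_{K\cap B}\dv F\,dx\Big|\le Cm\|\dv F\|_{L^\infty}\|\phi\|_O .
\]
Adding the three bounds proves the lemma.
\end{proof}

We next show that $\ell_1$ and $\ell_2$ supply a function $\gamma$ as in \eqref{star}. Put $W(x)=e^{\tau x\cdot\omega}$. Let $p_j\in H$ satisfy
\[
\int_E(\nabla p_j\cdot\nabla\phi+p_j\phi)\,dx=\ell_j(\phi),\qquad\phi\in H,
\]
so that $\|p_j\|_H=\|\ell_j\|_{H^*}$. Define
\[
g=\sum_j(|\nabla p_j|+|p_j|)\ \text{ on }E,\qquad g=\tau W\ \text{ on }K .
\]
Then $\|g\|_\Omega^2\le CM(\tau)$.

Let $\psi\in H^1(E)$ be real and vanish near $\partial\Omega$. Since $z_j\cdot z_j=0$, we have $\ell_j(\psi/e_j)=z_j\cdot\int_E\nabla\psi\,dx$. The real and imaginary parts of $z_1/\tau$ and $z_2/\tau$ contain an orthonormal basis. Hence, for $\tau\ge1$ and an absolute constant $C_0\ge1$,
\begin{equation}\label{gstar}
\Big|\int_E\nabla\psi\,dx\Big|\le C_0\int_E\frac g{\tau W}\,(|\nabla\psi|+\tau|\psi|)\,dx .
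\end{equation}

Fix $0<\delta<\dist(K,\partial\Omega)/3$, and set
\[
U=\{x:\dist(x,K)<2\delta\},\qquad E_\tau=\{x\in E:\dist(x,K)<4/\tau\}.
\]

\begin{lemma}\label{global}
Let $\tau>\max(1,4/\delta)$. Let $F$ and $\dv F$ be square integrable on $\Omega$, and suppose that, for $x\in U$,
\begin{equation}\label{type}
\|F(x+\cdot/\tau)\|_{W^{1,6}(B(0,2))}\le\alpha\tau W(x),\qquad|\dv F(x)|\le\beta W(x).
\end{equation}
Then, with $C$ independent of $\tau$, $F$ and $\phi\in H$,
\[
|\ell_F(\phi)|\le C\sqrt{M(\tau)}\,\Big(\alpha\|\nabla\phi\|_{E_\tau}+\frac{\alpha+\beta}\tau\|\phi\|_E\Big).
\]
\end{lemma}
\begin{proof}
Take $\chi\in C_0^\infty(B(0,2))$ with $\sum_{l\in\mathbb Z^3}\chi(\cdot-l)=1$. Put $x_l=l/\tau$, $B_l=B(x_l,2/\tau)$ and $\chi_l(x)=\chi(\tau x-l)$. We use only those $l$ for which $B_l$ meets $K$.

The divergence of $\chi_lF$ is too large for our purpose, so we correct this field. On the balls $B_l$ define
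\[
Y(x)=\int_0^\delta F(x-s\omega)\times\omega\,ds,\qquad F_l=\chi_lF+\nabla\chi_l\times Y .
\]
Since $\nabla\times(F\times\omega)=(\omega\cdot\nabla)F-\omega\dv F$, we have
\[
\dv F_l=\chi_l\dv F+\nabla\chi_l\cdot\Big(F(x-\delta\omega)+\omega\int_0^\delta(\dv F)(x-s\omega)\,ds\Big).
\]
Now use \eqref{type}, the identity $W(x-s\omega)=e^{-\tau s}W(x)$ and the bound $\tau^2e^{-\tau\delta}\le C$. They give
\[
\|F_l(x_l+\cdot/\tau)\|_{W^{1,6}}\le C\alpha\tau W(x_l),\qquad\|\dv F_l\|_{L^\infty}\le C(\alpha+\beta)W(x_l).
\]
Near $K$ we have $\sum\chi_l=1$, and hence $\sum F_l=F$. A field that vanishes near $K$ has zero flux, so $\ell_F=\sum\ell_{F_l}$ on $H$.

In the variable $y=\tau(x-x_l)$, inequality \eqref{gstar} becomes \eqref{star} with $\gamma=C_0g/(\tau W)$. This function is at least $1$ on the obstacle, and its $L^2(dy)$-norm on $B(0,2)$ is at most $C\tau^{1/2}W(x_l)^{-1}\|g\|_{B_l}$. Apply Lemma \ref{local} and return to the variable $x$. The result is
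\[
|\ell_{F_l}(\phi)|\le C\|g\|_{B_l}\Big(\alpha\|\nabla\phi\|_{E\cap B_l}+\frac{\alpha+\beta}\tau\|\phi\|_{E\cap B_l}\Big).
\]
The balls have bounded overlap, and $E\cap B_l\subset E_\tau$. Summing with the Schwarz inequality completes the proof.
\end{proof}

\subsection{Finishing the proof}

\emph{Growth of $M$.} Let $h=h_{K_*}(\omega)$ and $\epsilon>0$. Choose a smooth function $\chi$ that equals $1$ near $K_*$ and is supported in $\{x\cdot\omega<h+\epsilon\}$. For $\phi\in H$ the function $(1-\chi)\phi$ belongs to $H^1_0(\Omega)$ and vanishes near $K_*$. Hence $\ell_j(\phi)=\ell_j(\chi\phi)$, and $M\le C_\epsilon\tau^2e^{2\tau(h+\epsilon)}$.

For the lower bound take $x_0\in K_*$ with $x_0\cdot\omega=h$, and let $B=B(x_0,\epsilon)\subset\Omega$. If $|K\cap B|>0$, then $M\ge c_\epsilon e^{2\tau(h-\epsilon)}$ for $\tau\ge1$. If not, some real $\phi\in H^1(B\setminus K)$ lies outside $H^1(B)$. This means that $\int_E\nabla(f\phi)\,dx\ne0$ for some real $f\in C_0^\infty(B)$. Then \eqref{gstar} with $\psi=f\phi$ gives the same lower bound. Thus
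\begin{equation}\label{Mlog}
\lim_{\tau\to\infty}\frac1{2\tau}\log M(\tau)=h .
\end{equation}

\emph{Weak convergence.} The field $\nabla e_j$ satisfies \eqref{type} with $\alpha=C$ and $\beta=0$. The sets $E_\tau$ decrease to the empty set, so $\|\nabla\phi\|_{E_\tau}\to0$ for each fixed $\phi\in H$. By Lemma \ref{global},
\begin{equation}\label{wk}
M^{-1/2}\ell_j\rightharpoonup0\quad\text{in }H^* .
\end{equation}

\emph{The remainder in \eqref{cgo}.} Let $v=v(\cdot,z)$ and $r=v-e^{x\cdot z}$. Then $|r|\le o(1)W$ and $|\Delta r|=|V_0v|\le CW$. Apply the interior $W^{2,6}$ estimate for the Laplacian \cite[Theorem 9.11]{GT} to $r(x+\cdot/\tau)$ on $B(0,3)$. It shows that $F=\nabla r$ satisfies \eqref{type} with $\alpha=o(1)$ and $\beta=C$. In particular,
\begin{equation}\label{grad}
|\nabla v-ze^{x\cdot z}|\le o(1)\,\tau W\quad\text{on }U .
\end{equation}
Lemma \ref{global} gives $\|\ell_{\nabla r}\|_{H^*}=o(M^{1/2})$. We also have
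\[
\|v\|_{\partial D}^2\le C\|v\|_D\|v\|_{H^1(D)}\le CM/\tau .
\]
Put $v_j=v(\cdot,z_j)$, $v_j^*=v(\cdot,\overline{z_j})$ and $\ell_j^*(\phi)=\overline{\ell_j(\overline\phi)}$. We have shown that, in $H^*$,
\[
a(v_j,\cdot)=\ell_j+o(M^{1/2}),\qquad a(v_j^*,\cdot)=\ell_j^*+o(M^{1/2}).
\]

\emph{The leading term.} Let $q_j=A^{-1}\ell_j^*$. Then $w[v_j]=-A^{-1}\ell_j+o(M^{1/2})$ and $w[v_j^*]=-q_j+o(M^{1/2})$ in $H$. Combining this with \eqref{rep} and \eqref{grad}, we obtain
\begin{equation}\label{lead}
I_\omega(\tau)=\sum_{j=1}^2\big(\|\nabla e_j\|_K^2+\ell_j(q_j)\big)+o(M),\qquad\ell_j(q_j)=\overline{a(q_j,\overline{q_j})}.
\end{equation}
So far we have used Assumption 1 but not Assumption G.

The upper bound in \eqref{main} follows from \eqref{lead}. By \eqref{wk}, $M^{-1/2}q_j\rightharpoonup0$ in $H$, and so $\|Jq_j\|^2=o(M)$. Also $\|\ell_j\|_{H^*}\le C\|q_j\|_H$. Assumption G now gives
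\[
\Re(e^{-i\theta}I_\omega)\ge\sum_j\big(\cos\theta\,\|\nabla e_j\|_K^2+c\|q_j\|_H^2\big)-o(M)\ge C_1M .
\]
This proves \eqref{main}, and \eqref{line} follows from \eqref{Mlog}.

Finally, let $H\subset L^2(E)$ be compact. By \eqref{wk}, $\|p_j\|_E+\|p_j\|_{\partial D}=o(M^{1/2})$. Since
\[
a(\overline{p_j},\phi)=\ell_j^*(\phi)-\int_E(1+V_0)\overline{p_j}\phi\,dx-b(\overline{p_j},\phi),
\]
we get $q_j=\overline{p_j}+o(M^{1/2})$ in $H$. Hence $\ell_j(q_j)=\|p_j\|_H^2+o(M)$, and \eqref{lead} gives $I_\omega=M+o(M)$. \hfill$\Box$

\section{Proof of Theorem \ref{T4}}

A sequence of shrinking resonators can create essential spectrum for the Neumann Laplacian; see \cite{HSS}. We use conical resonators, whose resonant response is as large as the total energy $M$.

\subsection{The obstacle and a lemma}

Let $\Omega$ be the unit ball, $D=\emptyset$ and $\omega=(0,0,1)$. Let $S=\{\sigma\in S^2:\sigma_3<-1/2\}$, a cap of area $\pi$. For $n\ge1$ put
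\[
L_n=10^{-4^n},\qquad\rho_n=L_n^3,\qquad x_n=(4L_n,0,-\rho_n),
\]
\[
R_n=\{x_n+r\sigma:0<r<L_n,\ \sigma\in S\},\qquad K=\{0\}\cup\bigcup_n\big(\partial R_n\setminus B(x_n,\rho_n)\big).
\]
Thus $K$ consists of the origin and the walls of the cones $R_n$, each with a small hole at its tip. The set $E$ is connected, $|K|=0$ and $K_*=K$. The balls $B_n=B(x_n,2L_n)$ are disjoint.

Given $\phi\in H$, extend $\phi|_{B_n\setminus\overline{R_n}}$ into $R_n$ by a linear extension operator that preserves constants. We use the same operator for all $n$, up to translation and scaling. Since a point is removable, this gives $\Phi\in H^1_0(\Omega)$ with
\[
\Phi=\phi\ \text{ outside }\bigcup\overline{R_n},\qquad\|\nabla\Phi\|_{R_n}\le C\|\nabla\phi\|_{B_n\setminus\overline{R_n}},\qquad\|\Phi\|_{L^6}\le C\|\nabla\phi\|_E .
\]

Let $\langle\phi\rangle_n$ be the mean of $\phi$ over $R_n\setminus B(x_n,L_n/2)$, and put $f_n(\phi)=|R_n|^{1/2}\langle\phi\rangle_n$. Note that $|R_n|=\pi\rho_n/3$.

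The function $\psi=(\phi-\Phi)|_{R_n}$ has zero trace on the hole. By the scale-invariant Sobolev--Poincar\'e inequalities, the $L^6$-norm of $\psi-\langle\psi\rangle_n$ on $R_n$ and the $L^6$-norm of $\psi$ on $R_n\cap B(x_n,\rho_n)$ are both at most $C\|\nabla\psi\|_{R_n}$. Therefore $|\langle\psi\rangle_n|\le C\rho_n^{-1/2}\|\nabla\psi\|_{R_n}$. Since also $|f_n(\Phi)|\le CL_n\|\Phi\|_{L^6}$, we obtain
\begin{equation}\label{bessel}
\sum_n|f_n(\phi)|^2\le C\|\nabla\phi\|_E^2,\qquad\|\phi-\langle\phi\rangle_n\|_{R_n}\le CL_n\|\nabla\phi\|_{R_n},
\end{equation}
the second bound being Poincar\'e's inequality. In particular $\|\phi\|_E\le C\|\nabla\phi\|_E$.

In the rest of this section we give $H$ the equivalent inner product $(\phi,\psi)=\int_E\nabla\phi\cdot\nabla\overline\psi\,dx$, with norm $\|\cdot\|$. Define real functions $\xi_n\in H$ and a self-adjoint operator $T$ by
\[
(\phi,\xi_n)=f_n(\phi),\qquad(T\phi,\psi)=\int_E\phi\overline\psi\,dx .
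\]
For $V_0=k^2$, Assumption 1 says that $1-k^2T$ is invertible. By \eqref{bessel} and Rellich's theorem,
\begin{equation}\label{Tdec}
T\phi=\sum_nf_n(\phi)\xi_n+T_1\phi,\qquad T_1\text{ compact}.
\end{equation}
Also $\xi_n\rightharpoonup0$, and $\|\sum c_n\xi_n\|^2\le C\sum|c_n|^2$. Put $\mu_n=\|\xi_n\|^2$. Testing $f_n$ with $(1-\rho_n/|x-x_n|)_+1_{R_n}$ shows that $0<c\le\mu_n\le C$.

\begin{lemma}\label{rad}
Let $u\in H^1(E)$ satisfy $(u,\phi)=0$ for all $\phi\in H$ that vanish outside $B_n$. Then the means $c_i$ and $c_e$ of $u(x_n+r\,\cdot)$ over $S$ and over $S^2\setminus S$ do not depend on $r\in(\rho_n,L_n)$. With $\mathcal E(r)=\|\nabla u\|^2_{E\cap B(x_n,r)}$,
\begin{equation}\label{cice}
|c_i-c_e|^2\le\frac{C\,\mathcal E(r)}{r\log(r/8\rho_n)},\qquad16\rho_n\le r\le L_n .
\end{equation}
If moreover $u\in H$, then $|f_n(u)|\le CL_n\|u\|$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_n$, $L=L_n$ and $r=|x-x_n|$. Testing with $\varphi(r)1_{R_n}$, where $\varphi=0$ for $r\le\rho$, shows that $c_i$ is constant. Testing with radial functions that are constant for $r\le\rho$ and vanish for $r\ge L$ then shows that $c_e$ is constant.

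Let $c(\sigma)$ equal $c_i$ on $S$ and $c_e$ elsewhere, and put
\[
\eta(r)=\int_{S^2}|u(x_n+r\sigma)-c(\sigma)|^2\,d\sigma .
\]
Test with $\varphi\,(u-c_e)+(1-\varphi)(c_i-c_e)1_{R_n}$, where $\varphi(r)$ is real and Lipschitz, equal to $1$ for $r\le\rho$ and to $0$ for $r\ge L$. The real part of the resulting identity gives $r^2\eta'=2\mathcal E$ almost everywhere in $(\rho,L)$. Poincar\'e's inequality on the two caps gives $\mathcal E'\ge\kappa\eta$ for an absolute constant $\kappa>0$.

Put $d=\mathcal E(\rho)/\rho$. Integrating these two relations in turn, we find
\begin{align*}
\eta(r)&\ge d&&(r\ge2\rho),&\mathcal E(r)&\ge\tfrac12\kappa dr&&(r\ge4\rho),\\
\eta(r)&\ge\kappa d\log(r/4\rho)&&(r\ge4\rho),&\mathcal E(r)&\ge\tfrac12\kappa^2dr\log(r/8\rho)&&(r\ge16\rho).
\end{align*}
The trace and Poincar\'e inequalities on $B(x_n,\rho)\subset E$ give $|c_i-c_e|^2\le Cd$. This proves \eqref{cice}.

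Let $u\in H$. Averaging over $L/2<r<L$ and using the $L^6$ bound outside the cones, we get $|c_e|\le CL^{-1/2}\|u\|$. By \eqref{cice} with $r=L$, the same bound holds for $c_i$. Finally, $f_n(u)=|R_n|^{1/2}c_i$.
\end{proof}

The lemma applies to $\xi_m$ in $B_n$ whenever $m\ne n$. By symmetry, $|(\xi_m,\xi_n)|\le CL_{\max(m,n)}$. So the Gram matrix of the $\xi_n$ is $\operatorname{diag}(\mu_n)$ plus a Hilbert--Schmidt matrix. The first operator on the right of \eqref{Tdec} has the same nonzero essential spectrum as this Gram matrix. With $\mu_*=\liminf\mu_n>0$, we conclude that
\begin{equation}\label{spec}
\operatorname{spec}(T)\cap(0,\mu_*)\text{ is at most countable},\qquad\|T\xi_n-\mu_n\xi_n\|\to0 .
\end{equation}

\subsection{Finishing the proof}

Fix $0<s\le1/16$, put $\tau=s/\rho_n$, and let $n\to\infty$. The constants $c$ and $C$ below do not depend on $s$. The estimates hold for $n$ sufficiently large in terms of $s$.

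Fix $j$, and define $y=y_j\in H$ by $\int_E\nabla y\cdot\nabla\phi\,dx=\ell_j(\phi)$. We claim that there is $s_0>0$ such that, for $s\le s_0$,
\begin{equation}\label{claim}
\frac{c\rho_n}s\le\|y\|^2\le\frac{C\rho_n}s,\qquad c\rho_n\le|f_n(y)|^2\le C\rho_n,\qquad Ty=f_n(y)\xi_n+o(\rho_n^{1/2}).
\end{equation}

\emph{The norm of $y$.} Since $e_j$ is harmonic,
\[
\ell_j(\phi)=\sum_m\int_{R_m}\nabla e_j\cdot\nabla(\phi-\Phi)\,dx,\qquad
\|\nabla e_j\|_{R_m}^2\le C\min(\tau^{-1}e^{-2\tau\rho_m},\tau^2\rho_m).
\]
Write $y=y'+y''$, where $y'$ represents the term $m=n$. Then $\|y'\|^2\le C/\tau$. Since $\rho_{m+1}=\rho_m^4$, we also have $\|y''\|^2=o(\rho_n)$.

For the lower bound, test $\ell_j$ with $\psi(\tau(x-x_n))1_{R_n}$, where $\psi\in C_0^\infty(\{1<|x|<2\})$ is fixed. The normal derivative of $e_j$ does not vanish on the side of the cone, so a suitable $\psi$ gives $\|y\|^2\ge c/\tau$. This proves the first part of \eqref{claim}. It follows that $M(\tau)\le C/\tau$.

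\emph{The mean of $y$ in $R_n$.} Apply Lemma \ref{rad} to $u=e_j-y$. We have $\mathcal E(1/\tau)\le C/\tau$, and so
\[
|c_i-c_e|^2\le C/\log(1/8s).
\]
To compute $c_e$, average over the shell $L_n/2<r<L_n$. The mean of $y$ over the part of the shell outside $R_n$ is $O(L_n^{-1/2}\|y\|)=o(1)$. On the part inside $R_n$ we have $|e_j|\le e^{-\tau L_n/4}=o(1)$. By the mean value property of $e_j$,
\[
c_e=\tfrac43e_j(x_n)+o(1),\qquad|e_j(x_n)|=e^{-s}.
\]
Hence $1\le|c_i|\le2$ for $s\le s_0$, if $s_0$ is small enough. Since $f_n(y)=|R_n|^{1/2}(o(1)-c_i)$, the second part of \eqref{claim} follows.

\emph{The other cones.} For $m\ne n$, Lemma \ref{rad} gives $|f_m(y')|\le CL_m\tau^{-1/2}$. By \eqref{wk}, $\tau^{1/2}y$ tends weakly to zero, and so does $\tau^{1/2}y'$. Dominated convergence and \eqref{bessel} give
\[
\sum_{m\ne n}|f_m(y)|^2=o(\rho_n).
\]
Also $T_1y=o(\rho_n^{1/2})$ by compactness. Now \eqref{Tdec} gives the last part of \eqref{claim}.

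\emph{The choice of $k$.} Pass to a subsequence along which $\mu_n\to\mu_*$. Take $k>0$ with $k^{-2}\in(0,\mu_*)\setminus\operatorname{spec}(T)$. Then Assumption 1 holds. By \eqref{spec} and \eqref{claim},
\[
(1-k^2T)^{-1}y=y-\frac{k^2}{k^2\mu_*-1}f_n(y)\xi_n+o(\rho_n^{1/2}).
\]
Since $T$ commutes with conjugation, $\ell_j(q_j)=((1-k^2T)^{-1}y_j,y_j)$. Formula \eqref{lead} therefore becomes
\[
I_\omega(s/\rho_n)=\sum_{j=1}^2\Big(\|y_j\|^2-\frac{k^2}{k^2\mu_*-1}|f_n(y_j)|^2\Big)+o(\rho_n).
\]

By \eqref{spec} we may take $k^{-2}$ as close to $\mu_*$ as we wish. By \eqref{claim} we can thus fix $k$ so that $I_\omega(s_0/\rho_n)<0$ for all large $n$ in the subsequence. For this $k$, \eqref{claim} also provides a small $s_1>0$ such that $I_\omega(s_1/\rho_n)>0$ for all large $n$ in the subsequence. \hfill$\Box$

\section{Applications}

In this section $K=\overline D$, where $D$ is nonempty and Lipschitz. The functions $V_0$ and $\lambda$ are bounded and complex, and Assumption 1 holds.

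\subsection{The enclosure method with one direction}

The next result answers Open Problem 1 of \cite{IR}, for the indicator function proposed there. It extends Theorems 5.1 and 5.2 of \cite{IR}. The latter requires $\partial D\in C^{1,1}$, Lipschitz $\lambda$ and $V_0$, and Assumption 2.

\begin{theorem}
For all orthonormal $\omega,\vartheta$, as $\tau\to\infty$,
\[
(2-o(1))\,\tau^2\int_De^{2\tau x\cdot\omega}dx\le\Re I_{\omega,\vartheta}(\tau)\le|I_{\omega,\vartheta}(\tau)|\le C\tau^2\int_De^{2\tau x\cdot\omega}dx .
\]
Consequently, with $h_D(\omega)=\sup_{x\in D}x\cdot\omega$,
\[
\liminf_{\tau\to\infty}\tau e^{-2\tau h_D(\omega)}\Re I_{\omega,\vartheta}(\tau)>0,\qquad
\lim_{\tau\to\infty}\frac1{2\tau}\log\Re I_{\omega,\vartheta}(\tau)=h_D(\omega).
\]
\end{theorem}
\begin{proof}
Let $v=v(\cdot,z)$ and $v'=v(\cdot,\overline z)$. By \eqref{cgo} and \eqref{grad},
\[
\|\nabla v\|_D^2=(2+o(1))\tau^2\|W\|_D^2,\qquad\|v\|_D+\|v'-\overline v\|_{H^1(D)}=o(\tau\|W\|_D).
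\]
Theorem \ref{T1} gives the first assertion. By the interior cone condition,
\[
c\tau^{-3}\le e^{-2\tau h_D(\omega)}\|W\|_D^2\le|D|,
\]
and the other assertions follow.
\end{proof}

\subsection{The probe method}

Suppose also that $0$ is not a Dirichlet eigenvalue of $\Delta+V_0$ in $\Omega$, and let $G_y$ be the Dirichlet Green function. For $y\in E$, the Runge property gives $v_n\in X$ with $v_n\to G_y$ in $H^1(D)$. By \eqref{up}, the limit
\[
I(y)=\lim_{n\to\infty}\Re Q(v_n,v_n)
\]
exists and does not depend on the sequence. Note that the second argument is not conjugated.

The difference $G_y-(4\pi|\cdot-y|)^{-1}$ is bounded in $H^1(\Omega)$ for $y$ in compact subsets of $\Omega$. So $\|G_y\|_D$ and $\|\Im G_y\|_{H^1(D)}$ are bounded for such $y$. Theorem \ref{T1} gives
\[
\tfrac12\|\nabla G_y\|_D^2-C\le I(y)\le C\|G_y\|_{H^1(D)}^2 .
\]
Thus $I$ is locally bounded in $E$, and $I(y)\to\infty$ as $y$ tends to any point of $\partial D$. This is Side A of the probe method in an absorbing medium.

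For the Helmholtz equation, the theorem on Side B in \cite[Section 3]{IB} uses its assumptions $\partial D\in C^{1,1}$ and $\lambda\in C^{0,1}$ only through \eqref{old}. By Theorem \ref{T1}, it holds for Lipschitz components and bounded $\lambda$.

\section{Problems remaining open}

Theorem \ref{T4} rules out the limit in \eqref{line} under Assumption 1 alone. We do not know whether \eqref{line} holds in that generality with $\limsup$ in place of $\lim$.

We have allowed an impedance only on the Lipschitz part of the obstacle. It would be interesting to determine the measures on a general compact set for which Theorem \ref{T3} remains true with an impedance term.

Open Problem 2 of \cite{IR}, on penetrable obstacles, is not treated here.

\end{document}
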